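# The homological invariants of edge ideals of arbitrary connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint range of depth, regularity, dimension and degree of the $h$-polynomial for edge ideals of connected graphs. We determine all quadruples that occur. We show that regularity $r$ with a linear $h$-polynomial requires exactly $(3+o(1))r$ vertices; the previous bounds were $2r+1$ and $2^r+r-1$. For graphs on $n$ vertices, the quadruples divided by $n$ fill out a convex body, which we determine wherever $\operatorname{reg}\le\deg h$. This body is not a polytope, so the classification by linear inequalities known for Cameron–Walker graphs has no analogue for all graphs. We also answer two questions of Hibi, Kimura, Matsuda and Van Tuyl.

## 1. Introduction

Fix a field. For a finite simple graph $G$ on $n$ vertices, let $I(G)\subset R$ be its edge ideal and $h_G$ the $h$-polynomial of $R/I(G)$. Write
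$$p=\operatorname{depth}R/I(G),\qquad r=\operatorname{reg}R/I(G),\qquad a=\dim R/I(G),\qquad d=\deg h_G .$$
The classical relations (see [11] and [15, Corollary B.4.1]) are
$$\max\{p,r,d\}\le a,\qquad r+a\le n,\qquad d-r\le a-p. \tag{1}$$
For $n\ge2$, let $\operatorname{Inv}(n)$ be the set of quadruples $(p,r,a,d)$ of connected graphs on $n$ vertices, and let $\mathcal{RD}(n)$ be the set of their pairs $(r,d)$. Let $\nu(r,d)$ be the least $n$ with $(r,d)\in\mathcal{RD}(n)$.

### Previous results

Hibi, Kanno, Kimura, Matsuda and Van Tuyl [8] described by linear inequalities the part of $\operatorname{Inv}(n)$ coming from Cameron–Walker graphs. These graphs satisfy $p\le r\le a=d$. Kanno [12] determined the triples $(p,r,a)$ for all connected graphs on $n$ vertices.

Much less is known once $d$ is included. Biermann et al. [3] characterized the case $r+d=n$. Bhardwaj et al. [2] determined the pairs $(a,d)$ when either $n$ is free or connectedness is dropped. Hibi, Matsuda and Van Tuyl [11] showed that every pair $(r,d)$ occurs. Hibi, Kimura, Matsuda and Van Tuyl [10] determined $\nu(r,d)$ for $r\le d$. For $r>d$ their upper bound grows exponentially in $r/d$. In particular, the best bounds for $d=1$ and $r\ge2$ were [10, 11]
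$$2r+1\le \nu(r,1)\le 2^r+r-1 .$$

The authors of [10] asked whether $\mathcal{RD}(n)$ is the set of lattice points of a convex polygon. They also asked about the limit of $|CW_{\mathcal{RD}}(n)|/|\mathcal{RD}(n)|$, where the numerator counts the pairs coming from Cameron–Walker graphs [10, Question 6.1]. Its existence was left open; their bounds confine it to $[2/9,1/3]$.

### New results

**Theorem A.** Positive integers $(p,r,a,d)$ are the invariants of a connected graph if and only if $\max\{p,r,d\}\le a$ and $d-r\le a-p$, with equality in the latter whenever $r=1$ or $p=a$.

Fixing the number of vertices brings new constraints.

**Theorem B.** Every graph with at least one edge satisfies
$$r+\max\{r,p\}\le a+\sqrt{8rd\log(16n/d)}, \tag{2}$$
$$(a-d)^2\le 100\,a\,(n-2r). \tag{3}$$

**Theorem C.** As $r\to\infty$, we have $\nu(r,d)\le 3r-d+o(r)$ uniformly for $1\le d\le r$. If $d=o(r)$, and in particular if $d=1$, then $\nu(r,d)=(3+o(1))r$.

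Define the polytope
$$\Pi=\{(p,r,a,d)\in\mathbb R_{\ge0}^4:\ d\le a,\ \ r+a\le 1,\ \ 2r\le a+d,\ \ |r-d|\le a-p\}.$$

**Theorem D.** There is a compact convex body $\mathcal K\subset\mathbb R^4$ with the following properties.

1. For every compact subset $\mathcal K'$ of the interior of $\mathcal K$ and all large $n$,
$$n\mathcal K'\cap\mathbb Z^4\subset \operatorname{Inv}(n)\subset n\mathcal K .$$
Hence $|\operatorname{Inv}(n)|\sim\operatorname{vol}(\mathcal K)\,n^4$. The analogous statements hold for $\mathcal{RD}(n)$ and the projection $\mathcal R$ of $\mathcal K$ to the $(r,d)$-plane.
2. We have $\Pi\subset\mathcal K$. The two sets coincide on the half-space $r\le d$ and on the hyperplane $d=0$.

Thus the conditions (1) are asymptotically sufficient when $r\le d$. When $r>d$, no finite list of linear conditions can describe the answer.

**Theorem E.**

1. Neither $\mathcal K$ nor $\mathcal R$ is a polytope. The quintuples $(n,p,r,a,d)$ of connected graphs are not the lattice points of a finite union of rational polyhedra.
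2. For every sufficiently large $n$, the set $\mathcal{RD}(n)$ is not the set of lattice points of a convex polygon.
3. The limit of $|CW_{\mathcal{RD}}(n)|/|\mathcal{RD}(n)|$ exists and lies strictly between $2/9$ and $1/4$.

We do not determine $\mathcal K$ in the region $0<d<r$, nor the value of the last limit. We also leave open the weaker question in [10] of whether every row and column of $\mathcal{RD}(n)$ is an interval.

## 2. Tools

Let $P_G(x)=\sum_F x^{|F|}$, summed over the independent sets of $G$. Throughout, $u=1-t$. Then $a=\deg P_G$ and
$$h_G(t)=u^aP_G(t/u).$$
Consequently $n=a+h_G'(0)$, and $a-d$ is the multiplicity of $-1$ as a root of $P_G$. The graph with no vertices has $P=h=1$ and all invariants zero.

We use the following standard facts [6, 7, 13].

* The invariants $n,p,r,a,d$ add under disjoint union $\sqcup$, and $h$ multiplies.
* The regularity is at least the size of any induced matching. The depth is at most the size of any maximal independent set.
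* For every vertex $v$ we have $P_G=P_{G-v}+xP_{G-N[v]}$, and
$$\begin{gathered}r(G-v)\le r(G)\le\max\{r(G-v),\,r(G-N[v])+1\},\\ p(G)\ge\min\{p(G-v),\,p(G-N[v])+1\}.\end{gathered}\tag{4}$$
* (Hochster.) Consider the pairs $(F,i)$, with $F$ a face of the independence complex, for which $\tilde H^{i-1}(\operatorname{lk}F)\ne0$. Then $r$ is the maximum of $i$, and $p$ is the minimum of $|F|+i$.

### Three operations

Each graph carries a chosen maximum independent set $A$, with complement $C$. We say that $G$ *displays* the polynomial $g$ if $g=u^{a(G)}P_L(t/u)$ for some induced subgraph $L$. Thus $G$ displays $h_G$, and it displays $u^s$ for $0\le s\le a(G)$. A disjoint union displays products of displayed polynomials.

The following assertions are immediate from (4) and the recursion for $P_G$.

**Shift.** Add a vertex adjacent exactly to $C$, and put it in $A$. This raises $a$ by one and multiplies $h-1$ by $u$. It preserves $r$.

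**Sum.** Let $G\oplus G'$ be $G\sqcup G'$ together with all edges between $C$ and $C'$. Both $a$ and $h-1$ add, and
$$r(G)\le r(G\oplus G')\le\max\{r(G),r(G')+1\}.$$
If $G'$ displays $g$, then $G\oplus G'$ displays $u^sg$ for $0\le s\le a(G)$, and symmetrically.

**Attaching.** Suppose $G$ displays $g_1,\dots,g_m$ through $L_1,\dots,L_m$. Add an isolated vertex to $A$. Then add a clique $v_1,\dots,v_m$, with $v_i$ adjacent to every other vertex outside $L_i$. The dimension rises by one, and the new $h$-polynomial is
$$h_G+t(g_1+\dots+g_m).$$
The new regularity lies between $r(G)$ and $\max\{r(G),1+\max_i r(L_i)\}$.

The next lemma uses the $S$-suspension of [9].

**Lemma 2.1.** If $G$ is nonempty and has no isolated vertex, there is a connected graph with one more vertex and the same $(p,r,a,d)$.

*Proof.* Write $A=S\cup\{v_0\}$ with $v_0\notin S$. Add a vertex $v$ adjacent to every vertex outside $S$. The new graph is connected, has dimension $a$, and has $h$-polynomial $h_G+t$. Since $h_G'(0)>0$, the degree $d$ is unchanged. By (4), $r$ is unchanged and $p$ does not decrease.

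For each old face, the old link is a retract of the new link, by $v\mapsto v_0$. Hochster's formula shows that $p$ does not increase. ∎

### Realizing positive polynomials

The use of joins of unions of cliques below follows Alavi, Malde, Schwenk and Erdős [1].

**Lemma 2.2.** Fix $D\ge2$ and $\Lambda\ge1$, and let $M$ be large. Let $c_1,\dots,c_D$ be integers with $M/\Lambda\le c_j\le\Lambda M$ for $j\ge2$, and $c_1\ge\frac92\sqrt{c_2}$. Then $\sum_j c_jX^j$ is a sum of polynomials $(1+mX)^j-1$ with integers $m\ge1$ and $1\le j\le D$.

*Proof.* For $j=D,\dots,2$ in turn, write the current coefficient of $X^j$ as a sum of boundedly many $j$th powers $m^j$, by the Hilbert–Waring theorem. Use at most four squares when $j=2$. Subtract the corresponding polynomials $(1+mX)^j-1$.

A stage with $j\ge3$ decreases the lower coefficients by $o(M)$, and that of $X$ by $O(M^{1/3})$. The stage $j=2$ decreases the coefficient of $X$ by at most $4\sqrt{c_2}$. So each coefficient is positive when its turn comes, and a positive multiple of $X$ remains at the end. ∎

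**Lemma 2.3.** For every $\Lambda\ge1$ there is $D$ such that the following holds for large $M$. Let $\psi\in\mathbb Z[t]$ have degree at most $\Lambda$ and coefficients at most $\Lambda M$ in absolute value. Suppose $\psi\ge M/\Lambda$ on $[0,1]$. Then
$$1+t\psi\qquad\text{and}\qquad 1+\big\lceil5\sqrt{\psi(0)}\,\big\rceil t+t^2\psi$$
are $h$-polynomials of graphs of dimension $D$.

*Proof.* For $N\ge\Lambda$, expand $\psi=\sum_i\psi_it^i=\sum_{j=0}^N\beta_jt^ju^{N-j}$. The $\beta_j$ are integers, and
$$\beta_j\Big/\binom Nj=\sum_i\psi_i\frac{j(j-1)\cdots(j-i+1)}{N(N-1)\cdots(N-i+1)}=\psi(j/N)+O_\Lambda(M/N).$$
Fix $D$ so large that all $\beta_j$ are positive and of order $M$ for both $N=D-1$ and $N=D-2$.

Write either polynomial in the statement as $1+\sum_{j=1}^Dc_jt^ju^{D-j}$. In the first case all $c_j$ are positive and of order $M$. In the second case this holds for $j\ge2$, while $c_1=\lceil5\sqrt{\psi(0)}\rceil$ and $c_2=\psi(0)+O(\sqrt M)$. So Lemma 2.2 applies in both cases.

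For each summand $(1+mX)^j-1$, take the disjoint union $jK_m$ of $j$ cliques. The join of these graphs and an independent set of size $D$ has independence polynomial $(1+x)^D+\sum c_jx^j$. It is the required graph. ∎

## 3. Proof of Theorem A

The inequalities are necessary by (1). If $p=a$, the ring is Cohen–Macaulay, so $d=r$. If $r=1$, the ideal has a linear resolution, so $u^{n-a}h_G$ has degree $n-p+1$. Equality holds in both cases.

For sufficiency, start with an independent set $A$ of size $a$. To add a *brick* of type $(j,s,m)$, where $j+s\le a$, choose distinct $v_1,\dots,v_j\in A$ and $s$ further vertices of $A$. Add $j$ disjoint copies of $K_m$, and join the $i$th copy to $v_i$ and to those $s$ vertices. Vertices in different bricks are always joined.

A graph built from bricks has dimension $a$ and
$$h=1+\sum_{\text{bricks}}u^s\big((1+mt)^j-1\big).$$
Its regularity is $\max j$ and its depth is $a-\max s$. To see this, consider a brick vertex in any induced subgraph containing $A$. Its non-neighbours form $j-1$ disjoint nonempty cliques and $a-j-s$ isolated vertices. So (4) bounds the regularity above by $\max j$ and the depth below by $a-\max s$. Conversely, each brick gives an induced matching of size $j$ and a maximal independent set of size $a-s$.

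Adding a brick of type $(1,0,1)$ at each vertex of $A$ makes the graph connected and preserves $(p,r,a,d)$. It remains to choose the bricks.

Put $\sigma=a-p$. If $d=r+\sigma$, one brick of type $(r,\sigma,1)$ suffices. Otherwise $r\ge2$, $\sigma\ge1$ and $d<r+\sigma$. Let
$$J=\{(j,s):1\le j\le r,\ 0\le s\le\sigma,\ j+s\le a\}\setminus\{(r,\sigma)\}.$$
Call $(j+1,s)$ and $(j,s+1)$ the children of $(j,s)$, and note that
$$t^ju^s=t^{j+1}u^s+t^ju^{s+1}.$$
Every $(j,s)\in J$ other than $(1,0)$ has a parent in $J$ with both children in $J$: take $(j-1,s)$ if $j\ge2$ and $s<\sigma$, and take $(j,s-1)$ otherwise. Start from $t$ and repeatedly apply the identity to half of a parent's coefficient. This writes $t$ as a combination of all the $t^ju^s$, $(j,s)\in J$, with strictly positive rational coefficients.

Choose $(j_0,s_0)\in J$ with $j_0+s_0=d$. For large $M$ divisible by the denominators,
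$$Mt+t^{j_0}u^{s_0}=\sum_{(j,s)\in J}c_{j,s}t^ju^s,$$
with positive integers $c_{j,s}$ of order $M$. The left side has degree $d$. Apply Lemma 2.2 to $\sum_jc_{j,s}t^j$ for each $s$; the linear case is trivial. This supplies the bricks. Since $(r,0)$ and $(1,\sigma)$ lie in $J$, they have $\max j=r$ and $\max s=\sigma$. ∎

## 4. Proof of Theorem B

The following is a weak form of a theorem of Meshulam [14].

**Lemma 4.1.** $P_G(x)\ge(1+2x)^r$ for $x\ge0$.

*Proof.* We induct on $n$, and may assume there is an edge $vv'$. If $G-v$ or $G-v'$ has regularity $r$, we are done. Otherwise (4) shows that $G-N[v]$ and $G-N[v']$, and hence also $G-v-v'$, have regularity at least $r-1$. Now use $P_G=P_{G-v-v'}+xP_{G-N[v]}+xP_{G-N[v']}$. ∎

**Proof of (2).** Put $\kappa=r+\max\{r,p\}-a$. Then $\kappa\le r$, and we may assume $\kappa>0$.

By Hochster's formula there is an independent set $F$ with $r(G-N[F])\ge r$ and $|F|+r\ge\max\{r,p\}$. Hence $P_G(x)\ge(1+x)^{|F|}(1+2x)^r$ for $x\ge0$. For $0\le t<1$ this gives
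$$h_G(t)\ge(1+t)^ru^{r-\kappa}=(1+t)^\kappa(1-t^2)^{r-\kappa}.$$
For $t\le1/2$, the logarithm of the right side is at least $\kappa t-2rt^2$. Therefore
$$\log h_G\big(\kappa/(4r)\big)\ge\kappa^2/(8r).$$

On the other hand, $P_G(x)\le(1+x)^n$ gives $0\le h_G\le u^{-n}\le2^d$ on $[0,t_0]$, where $t_0=d/(2n)$. Chebyshev's bound for the growth of a polynomial outside an interval now gives
$$h_G\le2^d(4/t_0)^d=(16n/d)^d\quad\text{on }[0,1].$$
Comparing the two estimates proves (2). ∎

**Lemma 4.2.** $G$ has an induced matching that covers all but at most $3(n-2r)$ vertices.

*Proof.* We find, by induction on $n$, an induced matching with at least $3r-n$ edges. This is clear if all degrees are at most one. Otherwise let $v$ have degree at least two. By (4), either $G-v$ has regularity $r$, or $G-N[v]$ has regularity at least $r-1$ and at most $n-3$ vertices. Apply induction to that graph. ∎

Put $z=1+x$ and $y=1+2x$. If $Z$ is the set of vertices outside an induced matching, then
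$$P_G=\sum_{T\subset Z\text{ independent}}x^{|T|}z^{\alpha_T}y^{\beta_T}. \tag{5}$$
Here $\alpha_T$ counts the matching edges with exactly one end adjacent to $T$, and $\beta_T$ counts those with no end adjacent to $T$.

**Proof of (3).** The argument resembles known bounds for multiple roots of polynomials with small coefficients; compare [5]. Take the matching from Lemma 4.2, say with $m$ edges, and let $s=|Z|$. Put $\mu=a-d$; we may assume $\mu>0$. The polynomial
$$q(v)=2^{-s}v^aP_G\big((v^{-1}-1)/2\big)$$
has degree at most $a$ and a zero of order $\mu$ at $-1$.

When $|y|=1$ we have $|x|,|z|\le1$. So (5) gives $|q|\le1$ on the closed unit disc. Since $P_G(1)\ge3^m$ and $a\le m+s$, we also have $q(1/3)\ge6^{-s}$.

Bernstein's inequality gives $|q^{(\mu)}|\le a^\mu$ on the disc. By Taylor's formula,
$$|q(-e^{i\theta})|\le\frac{(a|\theta|)^\mu}{\mu!}\le\Big(\frac{|\theta|}{\theta_0}\Big)^\mu,\qquad\text{where }\theta_0=\frac{\mu}{ea}.$$
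The function $\log|q|$ is subharmonic and nonpositive on the disc, and the Poisson kernel at $1/3$ is at least $1/2$. Hence
$$-s\log6\le\log q(1/3)\le\frac1{4\pi}\int_{-\theta_0}^{\theta_0}\mu\log\frac{|\theta|}{\theta_0}\,d\theta=-\frac{\mu^2}{2\pi ea}.$$
Now use $s\le3(n-2r)$ and $6\pi e\log6<100$. ∎

We will also need a bound independent of $n$.

**Lemma 4.3.** The number $a-d$, and hence $r-d$, is bounded above by a function of $n-2r$.

*Proof.* Use (5) with $s=|Z|\le3(n-2r)$, and put $\Phi(k)=2^s(k+s+1)$. For $k\ge0$, the sum of the terms with $\alpha_T\le k$ is nonzero, because it is positive at $x=1$. As a polynomial in $y$ it has at most $\Phi(k)$ monomials. By Descartes' rule of signs, its order of vanishing at $y=-1$ is less than $\Phi(k)$.

So if $a-d\ge\Phi(k)$, some term has $k<\alpha_T<\Phi(k)$. Apply this to $k=0,\Phi(0),\Phi(\Phi(0)),\dots$. There are fewer than $2^s$ nonempty sets $T$, so $a-d$ is less than the $2^s$th iterate of $\Phi$ at $0$. ∎

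## 5. Proof of Theorem C

We first make the degree of $h$ bounded, then reduce it to two, and then to one. Constants in $O(\cdot)$ are absolute, while those in $O_b(\cdot)$ may depend on $b$.

**Proposition 5.1.** Fix an integer $b\ge1$ and put $B=b^2$. For all large $k$ there is a graph $G_{b,k}$ with
$$n=3kB+O(bk),\qquad a=k(2B+1)+O_b(1),\qquad kB\le r\le kB+O_b(1),\qquad p\ge kB,$$
$$h=1+Nt+t\rho(t)(k+St).$$
Here $0\le N\le15bk$ and $0\le S\le15bk^2$. The polynomial $\rho\in\mathbb Z[t]$ depends only on $b$, and $0\le\rho\le3B$ on $[0,1]$.

*Proof.* We build a chain of $k$ blocks, each contributing $B$ to the regularity. A small auxiliary graph, shared by all the blocks, lets us cancel the high-degree terms with only $O(b)$ vertices per block.

*The chain.* Put $w=1-t^2$ and $g_j=1+w+\dots+w^{j-1}$. A *step* is a shift followed by disjoint union with an edge. One end of the new edge is put in $A$ and is called *marked*. A step adds three vertices, raises $a$ by two and $r$ by one, and acts on $f=h-1$ by $f\mapsto t+wf$.

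A *round* is a shift followed by $B$ steps. It acts by $f\mapsto tg_B+Wf$, where $W=uw^B$. Let $T_j$ be obtained from the empty graph by $j$ rounds, and put $\tau_j=h_{T_j}$. Define
$$\gamma=\frac{1-W}{t}=1+utg_B,\qquad\rho=\gamma+g_B .$$
Then
$$\tau_0=1,\qquad\tau_{j+1}-W\tau_j=t\rho. \tag{6}$$
On $(0,1]$ we have $tg_B=(1-w^B)/t\le\min\{Bt,1/t\}\le b$. Thus $1\le\gamma\le b+1$ and $0\le\rho\le3B$ on $[0,1]$.

The graph $T_k$ has dimension $k(2B+1)$ and $|C|=kB$. It has an induced matching of size $kB$, so its regularity is $kB$. Deleting the vertices of $C$ created in the first $k-j$ rounds leaves $T_j$ together with isolated vertices. Hence $T_k$ displays each $\tau_j$, $j\le k$, through a subgraph containing $A$.

*The auxiliary graph.* Let $H$ be obtained from the empty graph by $B$ steps and then a shift, so that $h_H=\gamma$. Put $\lambda=2b+3$. Lemma 2.3 with $M=k$ gives graphs $\Gamma_1,\Gamma_2$ of dimension $O_b(1)$ with
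$$h_{\Gamma_1}=1+kt\gamma,\qquad h_{\Gamma_2}=1+t(\lambda k-2k\gamma-ug_B).$$
Let $\Gamma=(H\sqcup K_{k+1})\oplus\Gamma_1\oplus\Gamma_2$. The first summand has $h$-polynomial $\gamma(1+kt)$, so
$$h_\Gamma=1+\lambda kt.$$
Moreover $\Gamma$ has dimension $O_b(1)$. It displays $1+kt\gamma$, and it displays $\gamma(1+mt)$ for every $0\le m\le k$.

*Cancellation.* Set $N_0=\lambda k$. For $0\le i<k$, write $N_i=q_ik+m_i$ with $0\le m_i<k$, and set $N_{i+1}=N_i+q_i$. Then $N_i\le\lambda k(1+1/k)^k\le15bk$ for all $i\le k$. With $Q_i=1+N_it$, we have
$$t\big[\gamma(1+m_it)+q_i(1+kt\gamma)\big]=(1-W)Q_i+q_it=Q_{i+1}-WQ_i. \tag{7}$$

Form $G_{b,k}$ from $T_k\sqcup\Gamma$ by a single attaching operation. For each $0\le i<k$, attach $\tau_{k-1-i}\,\gamma(1+m_it)$ once, and attach $\tau_{k-1-i}(1+kt\gamma)$ exactly $q_i$ times. By (7) and (6),
$$h=\tau_kQ_0+\sum_{i<k}\tau_{k-1-i}(Q_{i+1}-WQ_i)=Q_k+t\rho\sum_{i<k}Q_i .$$
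This has the required form, with $N=N_k$ and $S=\sum_{i<k}N_i$.

The estimates for $a$ and $r$ hold because $r(\Gamma)\le a(\Gamma)=O_b(1)$. The estimate for $n$ follows from $h'(0)=N+k(B+1)$.

Finally, the $kB$ marked vertices of $T_k$ form an independent set $Y$, and every vertex of $G_{b,k}$ has at most one neighbour in $Y$. Any graph with such a set has $p\ge|Y|$, by (4) and induction on the number of vertices outside $Y$. ∎

**Lemma 5.2.** Suppose $r(G)\ge3$ and $h_G=1+ct+qt^2$, with $4c\le q\le c^2/1600$. By adding $O(\sqrt q)$ vertices one obtains a graph with the same regularity and $h=1+c't+q't^2$, where $c'\ge c$ and $0\le q'\le3q/4$.

*Proof.* Let $m=\lfloor\sqrt q/2\rfloor$. Every integer in $[0,q]$ is a sum of $19$ squares of integers in $[0,m]$. Indeed, divide it by $4$, write the quotient as four squares, repeat these four times, and use three more squares for the remainder.

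Put $(c_0,q_0)=(c,q)$. As long as $q_i\ge c_i$, write $q_i=\sum_{l=1}^{19}m_{il}^2$ with $0\le m_{il}\le m$, and set
$$c_{i+1}=c_i+19,\qquad q_{i+1}=q_i-c_i+2\sum_lm_{il}.$$
The cubic terms then cancel in the identity
$$u(c_it+q_it^2)+t\sum_l(1+m_{il}t)^2=c_{i+1}t+q_{i+1}t^2. \tag{8}$$
Since $38m\le19\sqrt q<c/2$, we have $0\le q_{i+1}\le q_i-c/2$. So the process stops after $s\le2q/c\le\sqrt q/20$ stages, with $q_s<c_s\le2c$.

Shift $G$ exactly $s$ times, and take the sum with $K_{m+1}\sqcup K_{m+1}$. The result displays every $u^{s-1-i}(1+m_{il}t)^2$ through a subgraph of regularity at most two. Attach all of these polynomials. The regularity is unchanged, $O(\sqrt q)$ vertices have been added, and (8) gives
$$h=1+(c_s+2m)t+(q_s+m^2)t^2 .$$
Finally, $q_s+m^2\le2c+q/4\le3q/4$. ∎

**Proof of Theorem C.** Fix a large $b$, and let $r$ be large in terms of $b$. Choose $k$ so that $j=r-r(G_{b,k})$ satisfies $0\le j=O_b(1)$. In particular $kb^2\le r$. Apply $j$ steps to $G_{b,k}$. The result has regularity exactly $r$ and at most $3r+O(r/b)$ vertices. Its $h$-polynomial is
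$$1+tg_j+w^j\big(Nt+t\rho\,(k+St)\big)=1+ct+t^2\chi .$$
Here $\chi$ has degree $O_b(1)$, and $\chi-Sw^j\rho$ has coefficients $O_b(k)$. On $[0,1]$ we therefore have
$$|\chi|\le45b^3k^2+O_b(k)\le46r^2/b.$$

Put $q=\lceil47r^2/b\rceil$. Apply the second case of Lemma 2.3 to $\psi=q-\chi$, with $M=r^2$, and take the sum with the resulting graph. That graph has dimension $O_b(1)$, so the regularity remains $r$. We have added $O(r/\sqrt b)$ vertices, and now $h=1+ct+qt^2$ for a new value of $c$.

By (1), $c\ge r$. Since $b$ is large, $q\le c^2/1600$. Apply Lemma 5.2 repeatedly until $0\le q<4c$. The costs decrease geometrically, so their total is $O(r/\sqrt b)$.

Next shift four times, obtaining $h=1+tu^4(c+qt)$. On $[0,1]$ we have $u^4(c+qt)\le c$. So the first case of Lemma 2.3 applies, with $M=c$, to
$$\psi=c+\lceil c/b\rceil-u^4(c+qt).$$
Taking the sum adds $O(r/b)$ vertices, preserves the regularity, and gives $h=1+(c+\lceil c/b\rceil)t$.

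Delete the isolated vertices and apply Lemma 2.1. We obtain $\nu(r,1)\le3r+O(r/\sqrt b)$. Since $b$ was arbitrary, $\nu(r,1)\le3r+o(r)$.

For $1\le d\le r$, adding $d-1$ disjoint edges and applying Lemma 2.1 gives
$$\nu(r,d)\le\nu(r-d+1,1)+2d-1\le3r-d+o(r).$$
Conversely, (1) and (2) give $3r\le n+\sqrt{8rd\log(16n/d)}$. For $n=\nu(r,d)=O(r)$ and $d=o(r)$, the square root is $o(r)$. ∎

## 6. Graphs with $r-d$ much larger than $n-2r$

Theorem C might suggest the inequality $3r-d\le n$, that is, $r-d\le n-2r$. We show that it fails by an unbounded factor.

**Proposition 6.1.** For every large integer $k$ there is a graph without isolated vertices with
$$n-2r\le20k^3\qquad\text{and}\qquad r-d\ge k^4-20.$$

*Proof.* Put $M=k^4$ and $m=k^3$. We work in the ring $\mathbb Z[x]/(z^M)$, where again $z=1+x$ and $y=1+2x$. The element $y$ is a unit. A *monomial* means an expression $z^\alpha y^\beta$ with $\alpha\ge0$ and $\beta\in\mathbb Z$. In sums of monomials, repetition is allowed and every coefficient is $+1$.

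*(i) The element $-1$ is a sum of at most $M^2$ monomials.* Start with $\binom{M+1}2+1$ copies of $z^M$; their sum is zero. Whenever a monomial with $\alpha\ge1$ occurs twice, use $2z=1+y$ to replace the two copies by $z^{\alpha-1}y^\beta$ and $z^{\alpha-1}y^{\beta+1}$. This process terminates. It preserves the number of terms and the conditions $\beta\ge0$, $\alpha+\beta\le M$. Only $\binom{M+1}2$ such monomials have $\alpha\ge1$, so some final term is a power of $y$. Divide by that term.

*(ii) There is a sum $V$ of $M$ monomials with $x^2V=-1$.* Since $x^2=z^2-y$, we may take $V=\sum_{i=0}^{M-1}z^{2i}y^{-i-1}$.

*(iii) There are $\varepsilon_j\in\{0,\pm1\}$ such that $(1+Y)^M$ divides $1+\sum_{j=1}^{M^3}\varepsilon_jY^j$ in $\mathbb Z[Y]$.* This is the pigeonhole argument of Bloch and Pólya [4]. There are $2^{M^3+1}$ polynomials of degree at most $M^3$ with coefficients in $\{0,1\}$. The vector of their first $M$ Taylor coefficients at $-1$ takes only $2^{O(M^2\log M)}$ values. Subtract two polynomials with the same vector, and divide by the lowest term of the difference.

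Substitute $Y=y^{-L}$, where $L$ is any positive odd integer. Then $z$ divides $1+Y$. Since $x^{20}V^{10}=1$, we obtain
$$1+x^{20}\sum_{j=1}^{m^4}y^{-Lj}\,\varepsilon_jV^{10}=0 .$$
By (i) and (ii), each $\varepsilon_jV^{10}$ is a sum of at most $M^{12}=m^{16}$ monomials. Pad each sum to exactly this length with copies of $z^M$.

We can now index all the terms by $\omega\in\{0,\dots,m-1\}^{20}$, where the first four coordinates determine
$$j(\omega)=1+\omega_1+\omega_2m+\omega_3m^2+\omega_4m^3.$$
The identity becomes
$$1+x^{20}\sum_\omega z^{\alpha_\omega}y^{\beta_\omega-Lj(\omega)}=0, \tag{9}$$
where $\alpha_\omega$ and $\beta_\omega$ do not depend on $L$. Put $\beta=\max_\omega|\beta_\omega|$.

We realize (9) by a graph. Let $Z$ be the disjoint union of cliques $Z_1,\dots,Z_{20}$, each with vertices labelled $0,\dots,m-1$. Let $T_\omega$ consist of the vertex labelled $\omega_i$ from each $Z_i$. Add an induced matching with the following four groups of edges.

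1. For each $i$ modulo $20$, take $M$ edges with one end joined to all of $Z_i$ and the other to all of $Z_{i+1}$.
2. For each $\omega$, take $\alpha_\omega$ edges with one end joined to all of $Z$ and the other to $Z\setminus T_\omega$. Also take $\beta_\omega+\beta$ edges with both ends joined to $Z\setminus T_\omega$.
3. Take further edges with both ends joined to all of $Z$. Choose their number so that $L:=E-\beta$ is positive and odd, where $E$ is the total number of edges in groups 1–3.
4. For $1\le i\le4$ and each vertex of $Z_i$, with label $l$, take $Llm^{i-1}$ edges with both ends joined to this vertex of $Z$ only. Let $E'$ be the number of edges in this group.

Now evaluate (5) modulo $z^M$. The empty set contributes $y^{E+E'}$. If $T$ is nonempty but misses some clique, then for some $i$ it meets $Z_i$ and misses $Z_{i+1}$. Group 1 makes its contribution divisible by $z^M$.

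The remaining sets are the $T_\omega$. In groups 1–3, both ends of every edge are adjacent to $T_\omega$, apart from the edges of group 2 indexed by $\omega$. So $T_\omega$ contributes
$$x^{20}z^{\alpha_\omega}y^{\beta_\omega+\beta+E'-L(j(\omega)-1)}=y^{E+E'}\cdot x^{20}z^{\alpha_\omega}y^{\beta_\omega-Lj(\omega)}.$$
By (9), $z^M$ divides $P_G$. Thus $a-d\ge M$. The proposition follows from
$$r\ge E+E',\qquad a\le E+E'+20,\qquad n=2(E+E')+20m.\qquad ∎$$

## 7. The limit body

Let $\mathcal K$ be the closure of $\bigcup_{n\ge2}\operatorname{Inv}(n)/n$. It is compact. It is also convex: take disjoint unions of many copies of two connected graphs, and apply Lemma 2.1.

The graph $K_2$, large complete graphs and large stars give the points
$$(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad(0,0,0,0),\qquad(0,0,1,1).$$
The graph $K_m$ with $m$ leaves at each vertex consists of $m$ bricks of type $(1,m-1,1)$. By Section 3 its invariants are $(m^2-m+1,1,m^2,m)$, so $(1,0,1,0)\in\mathcal K$. This is also the quadruple of an isolated vertex. By convexity, $\mathcal K$ therefore contains $(p,r,a,d)/n$ for every nonempty graph.

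**Lemma 7.1.** If $(p,r,a,d)\in\mathcal K$ and $0\le p'\le p$, then $(p',r,a,d)\in\mathcal K$.

*Proof.* Fix $k$. Let $G$ have dimension $a\ge k$, and put $L=\lfloor a/k\rfloor$. Since $h_{K_{L,L}}=2-u^L$, the graph $G\oplus K_{L,L}$ displays $u^{jL}(2-u^L)$ for $0\le j<k$. It also displays $u^{kL}$, through an independent set of size less than $L+k$. Attach these polynomials with the multiplicities in the identity
$$u^{kL}+\sum_{j=0}^{k-1}2^{k-1-j}u^{jL}(2-u^L)=2^k .$$
The new $h$-polynomial is $h_G+1-u^L+2^kt$, so $d$ changes by at most $L$. Each of $n,r,a$ changes by at most $2L+2^k+1$. The vertex attached for $u^{kL}$ lies in a maximal independent set of size at most $L+k$, which bounds the new depth.

Apply this to the disjoint union of many copies of a fixed graph, and then let $k\to\infty$. After taking closures, this proves the lemma for $p'=0$. Convexity gives the rest. ∎

**Proof of Theorem D(2).** In Proposition 5.1, let $k\to\infty$ and then $b\to\infty$. With Lemma 7.1, this shows that $(\frac13,\frac13,\frac23,0)\in\mathcal K$.

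Let $(p,r,a,d)\in\Pi$. By Lemma 7.1 we may assume $p=a-|r-d|$. The point then equals
$$2r(\tfrac12,\tfrac12,\tfrac12,\tfrac12)+(d-r)(0,0,1,1)+(a-d)(1,0,1,0)\qquad\text{if }r\le d,$$
$$2d(\tfrac12,\tfrac12,\tfrac12,\tfrac12)+3(r-d)(\tfrac13,\tfrac13,\tfrac23,0)+(a+d-2r)(1,0,1,0)\qquad\text{if }r\ge d.$$
In both cases the coefficients are nonnegative and sum to $r+a\le1$. Hence $\Pi\subset\mathcal K$.

The reverse inclusion follows from (1) when $r\le d$. When $d=0$, it follows from (1) and (2) after dividing by $n$ and passing to the limit. ∎

**Proof of Theorem D(1).** Let $\Sigma\subset\mathbb Z^5$ be the semigroup of quintuples $(n,p,r,a,d)$ of graphs without isolated vertices. The graphs $K_2$, $K_3$, $K_{1,2}$, and the joins of $2K_2$ with $K_1$ and with $K_2$, give
$$(2,1,1,1,1),\quad(3,1,1,1,1),\quad(3,1,1,2,2),\quad(5,1,2,2,1),\quad(6,1,2,2,2).$$
These vectors generate the group $\mathbb Z^5$.

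By compactness, we can extend them to a finite set $s_1,\dots,s_m\in\Sigma$ whose real cone $\mathcal C$ contains $\{1\}\times\mathcal K'$ in its interior. Every lattice point of $\mathcal C$ is a nonnegative integer combination of the $s_i$ plus one of finitely many remainders. Each remainder is an integer combination of the $s_i$. So a large multiple $s_0$ of $\sum s_i$ satisfies
$$s_0+(\mathcal C\cap\mathbb Z^5)\subset\Sigma .$$

For large $n$ and every $v\in n\mathcal K'\cap\mathbb Z^4$, the vector $(n-1,v)-s_0$ lies in $\mathcal C$. Thus $(n-1,v)\in\Sigma$, and Lemma 2.1 gives $v\in\operatorname{Inv}(n)$. The other inclusion holds by definition. The same proof applies to the projection of $\Sigma$ to the coordinates $(n,r,d)$. ∎

**Proof of Theorem E(1).** By (1) and (3), points of $\mathcal R$ satisfy $r\le\frac12$ and $r-d\le10\sqrt{1-2r}$. If $\mathcal R$ were a polygon, some inequality $r-d\le\Lambda(1-2r)$ would hold at all its vertices, and hence on $\mathcal R$. This contradicts Proposition 6.1. So neither $\mathcal R$ nor $\mathcal K$ is a polytope.

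The lattice points of a finite union of rational polyhedra form a finite union of translates of finitely generated monoids. Suppose the quintuples of connected graphs had this form. Every generator of these monoids would satisfy $n-2r\ge0$. By Lemma 4.3, those with $n-2r=0$ would satisfy $r-d\le0$. Then $r-d\le\Lambda(n-2r+1)$ would hold for some $\Lambda$ and all connected graphs. This contradicts Proposition 6.1 and Lemma 2.1. ∎

**Proof of Theorem E(2).** By Lemma 4.3 there is an integer $\Lambda\ge1$ such that $r-d<\Lambda$ whenever $n-2r\le4$. In Proposition 6.1, put $\ell=10k^3$, and fix $k$ so large that the graph has $\delta:=r-d\ge\Lambda\ell$.

Let $n$ be large and $r_0=\lfloor(n-1)/2\rfloor$. Add disjoint edges to this graph until its regularity is $r_0-\ell$. It then has at most $2r_0<n$ vertices. Repeated use of Lemma 2.1 gives
$$(r_0-\ell,\ r_0-\ell-\delta)\in\mathcal{RD}(n).$$
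Starting from disjoint edges alone, we likewise obtain $(r_0,r_0)$ and $(r_0-1,r_0-1)$.

The convex hull of these three points contains the lattice point $(r_0-1,\ r_0-1-\Lambda)$. This point is not in $\mathcal{RD}(n)$, because $n-2(r_0-1)\le4$. ∎

**Proof of Theorem E(3).** By [10, Theorem 5.1], for $n\ge5$ the set $CW_{\mathcal{RD}}(n)$ is given by
$$2\le r\le\lfloor(n-1)/2\rfloor,\qquad\max\{r,\,n+1-2r\}\le d\le n-r.$$
It has $(\frac1{12}+o(1))n^2$ elements. By Theorem D, the limit exists and equals $1/(12\operatorname{area}\mathcal R)$.

The convex set $\mathcal R$ contains the quadrilateral with vertices $(0,0)$, $(\frac13,0)$, $(\frac12,\frac12)$, $(0,1)$, which has area $1/3$. By Proposition 6.1 it also contains a point with $3r-d>1$. Hence its area exceeds $1/3$.

On the other hand, $\mathcal R$ lies in the region $0\le r\le\frac12$, $0\le d\le1-r$, which has area $3/8$. It is closed, and it misses $(\frac12,0)$ by Theorem D(2). Hence its area is less than $3/8$. The limit therefore lies strictly between $2/9$ and $1/4$. ∎
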